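\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title[Eigenfunctions of few Hecke operators]{Supnorm and $L^q$-norms of an eigenfunction of few Hecke operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi$ be a Maass form with spectral parameter $\lambda$ on a compact arithmetic surface, and suppose that it is a Hecke eigenfunction at a set $\P$ of primes. Jana showed that each prime of a fixed finite set $\P$ saves a factor $\sqrt{\log\lambda}$ in the supnorm. We prove a bound that is uniform in an arbitrary set $\P$ and holds in $L^q$ for every $q>2$. The primes up to $(\log\lambda)^A$ give a power saving as soon as $A>1$, with a supnorm exponent that tends to $5/12$ as $A\to\infty$. For any $\kappa>0$, a random set of $\kappa\log\lambda$ primes already gives a power saving. For joint spectral clusters, the logarithmic savings and the order $\log\lambda$ of the number of primes are optimal.
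\end{abstract}

\maketitle

\section{Introduction}
\subsection{Main Theorems}
An $L^2$-normalized Laplace eigenfunction $\phi$ on a compact surface, with eigenvalue $\frac14+\lambda^2$ and $\lambda\ge3$, satisfies Sogge's bound \cite{So}
\begin{equation}\label{sogge}
\|\phi\|_q\ll\lambda^{\sigma(q)},\qquad \sigma(q)=\max\Big(\frac14-\frac1{2q},\ \frac12-\frac2q\Big),\qquad 2<q\le\infty .
\end{equation}
In negative curvature one can divide the right side by $\sqrt{\log\lambda}$. This is due to B\'erard \cite{Be} for $q=\infty$, to Hassell and Tacy \cite{HT} for $q>6$, and to Huang and Sogge \cite{HS} for $2<q\le6$.

From now on $M=\Gamma\backslash\hh$, where $\hh$ is the hyperbolic plane and $\Gamma$ is the norm one group of a maximal order in an indefinite quaternion division algebra over $\Q$. By a prime we always mean one at which the algebra splits. For eigenfunctions of \emph{all} Hecke operators, Iwaniec and Sarnak \cite{IS} proved $\|\phi\|_\infty\ll\lambda^{5/12+\epsilon}$. Under the same hypothesis, power savings for finite $q$ were obtained by Marshall \cite{Ma}, Humphries and Khan \cite{HK}, and Hou and Huang \cite{HH}.

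We ask how much Hecke symmetry such results need. Call $\phi$ a \emph{$\P$-eigenform} if it is also an eigenfunction of $T(p)$ for every $p\in\P$. Jana \cite{J} proved that for a \emph{fixed finite} set $\P$,
\begin{equation}\label{jana}
\|\phi\|_\infty\ll_\P\lambda^{1/2}(\log\lambda)^{-(|\P|+1)/2}.
\end{equation}
Our first theorem removes the hypothesis on $\P$ and covers the whole range of \eqref{sogge}. Let $\Psi_\P(x)$ be the number of positive integers up to $x$ with all prime factors in $\P$.

\begin{theorem}\label{thm1}
For each $2<q\le\infty$ there is $c>0$ such that, for every set $\P$ of primes and every $\P$-eigenform $\phi$,
$$\|\phi\|_q\ll\frac{\lambda^{\sigma(q)}}{\sqrt{\Psi_\P(\lambda^c)\log\lambda}}.$$
The implied constant depends only on $M$ and $q$. In particular, for fixed finite $\P$,
\begin{equation}\label{fixed}
\|\phi\|_q\ll_\P\lambda^{\sigma(q)}(\log\lambda)^{-(|\P|+1)/2}.
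\end{equation}
\end{theorem}

The set $\P$ may now grow with $\lambda$, and very slow growth is enough to save a power.

\begin{theorem}\label{thm2}
\begin{enumerate}
\item Let $A>1$. If $\P$ contains the primes up to $(\log\lambda)^A$, then every $\P$-eigenform satisfies
$$\|\phi\|_\infty\ll_{A,\epsilon}\lambda^{\frac5{12}+\frac1{18A-6}+\epsilon}.$$
\item For $\kappa>0$ and $2<q\le\infty$ there is $\nu>0$ with the following property. Let $\Lambda$ be large, put $y=(\log\Lambda)^{10}$, and form $\P$ by drawing $\lceil\kappa\log\Lambda\rceil$ primes from $(y,2y]$ uniformly and independently. With probability $1-O(\Lambda^{-1})$, every $\P$-eigenform with $\Lambda\le\lambda\le2\Lambda$ satisfies
$$\|\phi\|_q\ll_{\kappa,q}\lambda^{\sigma(q)-\nu}.$$
\end{enumerate}
\end{theorem}

To discuss optimality, fix an orthonormal basis $\{\phi_j\}$ of eigenfunctions of the Laplacian and all the $T(n)$, with eigenvalues $\frac14+t_j^2$ and $\lambda_j(n)$. Let $\P$ be finite and let $\delta_v\in(0,1]$ for $v\in\P\cup\{\infty\}$. A \emph{cluster} of widths $(\delta_v)$ is the span of the $\phi_j$ with
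$$|t_j-\lambda|\le\delta_\infty,\qquad|\lambda_j(p)-a_p|\le\delta_p\quad(p\in\P),$$
for some real centres $\lambda$ and $a_p$. Let $\N_q(\Lambda)$ be the largest $L^q$-norm of a unit vector in such a cluster with $\Lambda\le\lambda\le2\Lambda$.

\begin{theorem}\label{thm3}
For each $2<q\le\infty$ there are $c',C>0$, independent of $\P$ and of the widths, such that for all large $\Lambda$
$$C^{-|\P|-1}\le\frac{\N_q(\Lambda)}{\Lambda^{\sigma(q)}\prod_v\delta_v^{1/2}}\le C^{|\P|+1}.$$
Here the upper bound assumes $\delta_\infty^{-1}+\sum_{p\in\P}\delta_p^{-1}\log p\le c'\log\Lambda$. The lower bound assumes only that $p\le\Lambda^{c'}$ for all $p\in\P$.
\end{theorem}

\subsection{Remarks}
\begin{enumerate}
\item Since $\|\phi\|_\infty\ll\lambda^{1/3}\|\phi\|_6$ by Bernstein's inequality, the case $q=6$ of \eqref{fixed} implies \eqref{jana} under the same hypotheses. We do \emph{not} lower the order of magnitude in \eqref{jana} when $\P$ is fixed; see \S\ref{optimal}.

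\item For the sets in Theorem \ref{thm2}(2) one has $\Psi_\P(\lambda^B)=\lambda^{o(1)}$ for every $B$, so an amplifier of polynomial length built from $\P$ has too few terms. We amplify with primes at which $\phi$ need not be an eigenfunction.

\item We prove both parts of Theorem \ref{thm2} for clusters of small fixed widths. By Theorem \ref{thm3}, no set of $o(\log\Lambda)$ primes below $\Lambda^{c'}$ gives a power saving for such clusters. In this class, the condition $A>1$ and the order $\log\Lambda$ are therefore best possible.

\item The main step is Proposition \ref{decay}: a Hecke operator $T(n)$ composed with a wave propagator at time $t$ decays like a power of $ne^{|t|}$ from $L^{q'}$ to $L^q$. No bound towards the Ramanujan conjecture is used.

\item The amplification method comes from \cite{IS}. Amplifiers on large balls of a Hecke tree appear in \cite{BL,J}, and were used for $L^q$-norms on graphs and on the sphere in \cite{BLM}. Amplifying with products of very small primes is Linnik's idea; see \cite{DK}. At $q=6$ we use Bourgain's interpolation trick, as in \cite{BaS}. The separate treatment of concentration at points and along geodesics is in the spirit of \cite{HS}.
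\end{enumerate}

Implied constants may depend on $M,q,\epsilon,A,\kappa$, but not on $\P$. We may and do assume that $\lambda$ is large.

\section{Non-Archimedean Amplification}
\subsection{The Hecke algebra}
We regard the maximal order $\OO$ as a lattice in $M_2(\R)$, so that the reduced norm is the determinant. For $n$ composed of split primes put $R(n)=\{\gamma\in\OO:\det\gamma=n\}$ and
$$T(n)f(z)=n^{-1/2}\sum_{\gamma\in\Gamma\backslash R(n)}f(\gamma z).$$
These operators are self-adjoint, commute with the Laplacian, and satisfy (see \cite{IS})
\begin{equation}\label{hecke}
T(m)T(n)=\sum_{l\mid(m,n)}T(mn/l^2),\qquad\|T(n)\|_{2\to2}\le\tau(n)\sqrt n,
\end{equation}
where $\tau$ is the divisor function. Thus $T(p^e)=U_e(T(p))$, where $U_e(2\cos\theta)=\sin((e+1)\theta)/\sin\theta$.

Let $Y=\sum y_nT(n)$ be a formal finite combination with real coefficients. Its \emph{length} is the largest $n$ with $y_n\neq0$, and $Y(j)$ denotes its eigenvalue on $\phi_j$. For $\eta>0$ put
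$$|Y|_\eta=\sum_n|y_n|n^{-\eta}.$$
This norm is multiplicative on products of elements involving disjoint sets of primes.

\subsection{Construction of the Amplifiers}
For uniformity in $\P$ we must avoid losing a constant at each prime. We do this by using widely spaced exponents and averaging them in blocks.

\begin{lemma}\label{amp}
For $\eta>0$ there is $D=D(\eta)$ with the following property. For every $\P$-eigenform $\phi$ and $x\ge1$ there is $Y$ of length at most $x^D$ such that $Y\phi=\phi$ and $|Y^2|_\eta\le\frac52\Psi_\P(x)^{-1}$.
\end{lemma}

\begin{proof}
Fix $p\in\P$ and let $T(p^e)\phi=u_e\phi$. The recurrence $u_{e+1}=u_1u_e-u_{e-1}$ gives $u_e^2-u_1u_eu_{e+1}+u_{e+1}^2=1$. Hence $\max(|u_e|,|u_{e+1}|)\ge\frac12$ if $|u_1|\le2$. If $|u_1|>2$, then $|u_e|\ge1$ for all $e$.

Put $b=4/(1-4^{-\eta})$ and fix an integer $m$ with $2^{\eta(m-1)-2}\ge b$. Let $e_0=0$. For $i\ge1$ choose $e_i\in\{mi,mi+1\}$ with $|u_{e_i}|\ge\frac12$. By \eqref{hecke}, the elements $C_i=T(p^{e_i})/u_{e_i}$ satisfy $|C_iC_{i'}|_\eta\le bp^{-\eta|e_i-e_{i'}|}$. Therefore
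$$|C_i^2|_\eta\le b,\qquad|C_iC_{i'}|_\eta\le p^{-2|i-i'|}\quad(i\ne i').$$
Let $J=\lceil b\rceil+1$, and define
$$B_{p,0}=1,\qquad B_{p,l}=\frac1J\sum_{(l-1)J<i\le lJ}C_i\quad(l\ge1).$$
Then $B_{p,l}\phi=\phi$, and $B_{p,l}$ has length at most $p^{Dl}$ with $D=mJ+1$. Moreover
$$|B_{p,l}B_{p,l'}|_\eta\le p^{-2|l-l'|}\qquad(l,l'\ge0).$$
Indeed, for $l\ne l'$ the indices in the two blocks differ by at least $|l-l'|$. For $l=l'\ge1$ the left side is at most $(b+\frac23)/J\le1$.

Let $Y$ be the average of $\prod_pB_{p,v_p(n)}$ over the integers $n$ counted by $\Psi_\P(x)$. Then
\[|Y^2|_\eta\le\frac1{\Psi_\P(x)}\prod_p\Big(1+\frac2{p^2-1}\Big)\le\frac{\zeta(2)^2}{\zeta(4)\Psi_\P(x)}=\frac5{2\Psi_\P(x)}.\qedhere\]
\end{proof}

For clusters we use a kernel of Fej\'er type.

\begin{lemma}\label{fejer}
There is an absolute constant $C_0\ge1$ with the following property. For $a\in\R$ and $0<\delta\le1$ there is a real polynomial $F$ of degree at most $1/\delta$ such that $|F|\ge1$ on $[a-\delta,a+\delta]$ and $F^2=\sum_ey_eU_e$ with $|y_e|\le C_0\delta$.
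\end{lemma}

\begin{proof}
By orthogonality of the $U_e$ we have $|y_e|\le\frac1\pi\int_{-2}^2F(x)^2dx$. Let $m$ be the largest odd integer not exceeding $1/\delta$. If $|a|>3$, take $F(x)=2(x/a)^m$. It is at least $2(1-m\delta/3)\ge1$ on the given interval, and $|F|\le2(2/3)^m$ on $[-2,2]$. If $|a|\le3$, take
$$F(x)=\frac{2\sin m\theta}{m\sin\theta},\qquad\sin\theta=\frac{x-a}5,$$
a polynomial of degree $m-1$. On the given interval $|m\theta|\le\pi/10$, so $F\ge1$. On $[-2,2]$ we have $F(x)\ll(1+m|x-a|)^{-1}$. In both cases $\int_{-2}^2F^2\ll\delta$.
\end{proof}

\section{The Wave Kernel on a Compact Quotient}
Fix an even real $\beta\in C_c^\infty((-1,1))$ such that $H(\xi)=\int\beta(v)e^{iv\xi}dv$ is non-negative on $\R$ and at least $1$ on $[-1,1]$. Fix an even $\psi\in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$. For $|t|\le\frac1{100}\log\lambda$ and $\lambda^{-1}\le r\le1$ put
$$g_{t,0}(v)=\sum_\pm\beta(\pm v-t)e^{\mp i\lambda v},\qquad g_{t,r}(v)=g_{t,0}(v)\big(1-\psi(v/r)\big).$$
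For these $r$ and for $r=0$ define
\begin{equation}\label{abel}
k_{t,r}(d)=-\frac1{\pi\sqrt2}\int_d^\infty\frac{g_{t,r}'(v)\,dv}{\sqrt{\cosh v-\cosh d}}.
\end{equation}
Let $K_{t,r}$ be the operator on $L^2(M)$ given by the point-pair invariant $k_{t,r}(d(z,z'))$, and write $K_t=K_{t,0}$. By the Selberg transform \cite[\S1.8]{Iw}, $K_{t,r}$ multiplies $\phi_j$ by $\int g_{t,r}(v)e^{ivt_j}dv$. In particular
\begin{equation}\label{near}
\|K_t-K_{t,r}\|_{2\to2}\ll r,
\end{equation}
and $K_t$ has the eigenvalues $h_t(t_j)$, where
$$h_t(\xi)=\sum_\pm e^{it(\pm\xi-\lambda)}H(\pm\xi-\lambda).$$

We redefine $K_t$ to be zero on the finitely many $\phi_j$ with $t_j\notin\R$. For $n\le\lambda$ this changes the kernel of $T(n)K_t$ by $O(\lambda^{-10})$, which is negligible in every estimate below. Now $K_0\ge0$, and $|h_t|\le h_0$ on $\R$. Hence
\begin{equation}\label{factor}
K_t=\chi V_t\chi,\qquad\chi=K_0^{1/2},\qquad\|V_t\|_{2\to2}\le1,
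\end{equation}
where all the operators are diagonal in the basis $\{\phi_j\}$.

\begin{lemma}\label{kernel}
The kernel $k_{t,r}(d)$ vanishes for $d\ge|t|+1$. For $d>0$ it equals $\sum_\pm a_\pm(d)e^{\pm i\lambda d}$, where, with $\rho=\min(1,d+r)$,
$$a_\pm(d)\ll(1+|t|)e^{-|t|/2}\lambda^{1/2}\rho^{-1/2},\qquad a_\pm'(d)\ll\lambda^{1/2}\rho^{-3/2}.$$
Moreover $k_{t,0}\ll\lambda e^{-|t|/2}$, and $k_{t,r}(d)\ll1/r$ if $r>0$ and $d\le r/2$.
\end{lemma}

\begin{proof}
For $v\ge0$ write $g_{t,r}'(v)=\sum_\pm b_\pm(v)e^{\pm i\lambda v}$. The $b_\pm$ are supported where $v\ge r$ and $\big|v-|t|\big|\le1$. On $[d,\infty)$ the supremum and total variation are $O(\lambda)$ for $b_\pm$, and $O(\lambda/\rho)$ for $b_\pm'$. By \eqref{abel} we may take
$$a_\pm(d)=-\frac1{\pi\sqrt2}\int_0^\infty b_\pm(d+v)\,\omega\,\frac{e^{\pm i\lambda v}}{\sqrt v}\,dv,\qquad\omega^2=\frac v{2\sinh(v/2)\sinh(d+v/2)}.$$
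Both $\omega$ and $-\partial_d\omega=\frac12\omega\coth(d+v/2)$ are positive and decreasing in $v$. On the interval just described, $\omega^2\ll(1+|t|)e^{-|t|}/\rho$ and $\coth(d+v/2)\ll1/\rho$. Since $\int_0^Vv^{-1/2}e^{\pm i\lambda v}dv\ll\lambda^{-1/2}$ uniformly in $V$, integration by parts gives the bounds for $a_\pm$ and $a_\pm'$.

Spherical inversion gives $k_{t,0}\ll\int|h_t(\xi)\xi|\,d\xi\ll\lambda$, which suffices for $|t|\le3$. For $|t|>3$ we have $k_{t,0}=k_{t,1}$ and can use the bound for $a_\pm$. Finally, if $d\le r/2$, one integration by parts in \eqref{abel} gives $k_{t,r}(d)\ll(\cosh r-\cosh d)^{-1/2}\ll1/r$.
\end{proof}

For a complete geodesic $\ell\subset\hh$, let $\ell(w)$ be its $w$-neighbourhood.

\begin{lemma}\label{transversal}
Let $0<w\le\lambda^{-1/12}$. The integral operator on $\hh$ with kernel $k_{t,r}(d(z,z'))$ has norm $O(e^{2|t|}w^{1/4})$ from $L^2(\ell(w))$ to $L^2(\hh\setminus\ell(w^{1/6}))$, and likewise in the opposite direction.
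\end{lemma}

\begin{proof}
Use Fermi coordinates $(s,u)$ along $\ell$, in which the area element is $\cosh u\,ds\,du$. The operator is a convolution in $s$. Put $w'=w^{1/6}$, and fix $|u|\le w$ and $|u'|\ge w'$. The distance $d=d(s)$ from $(s,u)$ to $(0,u')$ is at least $w'/2$, and
$$\cosh d=\cosh u\cosh u'\cosh s-\sinh u\sinh u'.$$
Differentiating twice in $s$ gives
$$d''\sinh^3d=(\sinh u'-\cosh d\sinh u)(\cosh d\sinh u'-\sinh u).$$
On the interval where $d\le|t|+1$ we have $\cosh d\,|\sinh u|\le\frac12|\sinh u'|$, so $d''\gg e^{-2|t|}w'^2$. By Lemma \ref{kernel}, the supremum and total variation of $a_\pm(d(s))$ are $O((1+|t|)\lambda^{1/2}w'^{-1/2})$. Van der Corput's second derivative test now gives
$$\sup_{\xi\in\R}\Big|\int k_{t,r}(d(s))e^{-i\xi s}ds\Big|\ll(1+|t|)e^{|t|}w'^{-3/2}.$$
Apply Plancherel in $s$, and Cauchy--Schwarz over $|u|\le w$ and $|u'|\le|t|+2$. The latter contributes a factor $O(w^{1/2}e^{|t|/2})$, and the bound follows. The opposite direction follows from the symmetry of the kernel.
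\end{proof}

We quote two results on compact Riemannian surfaces. If $M$ has elliptic points, we apply them on a smooth finite cover.

First, by Bak and Seeger \cite[Corollary 1.3]{BaS}, the spectral projector of $\sqrt{-\Delta}$ onto $[\mu,\mu+1]$, $\mu\ge1$, has norm $O(\mu^{1/6})$ from $L^2$ to the Lorentz space $L^{6,2}$. Summing over unit intervals and dualizing, we get
\begin{equation}\label{lorentz}
\|\chi\|_{L^2\to L^{6,2}}+\|\chi\|_{L^{6/5}\to L^2}\ll\lambda^{1/6}.
\end{equation}

Second, let $\|u\|_{KN}$ be the supremum of the $L^2$-norms of $u$ on the $\lambda^{-1/2}$-neighbourhoods of unit geodesic segments. If $\|(\lambda^{-2}\Delta+1)^mu\|_2\ll\lambda^{-m}$ for $m=0,1,2$, then
\begin{equation}\label{KN}
\|u\|_5\ll\lambda^{3/20}\big(\|u\|_{KN}+\lambda^{-1/4}\big)^{1/5}.
\end{equation}
For $\|u\|_2\asymp1$ this is due to Blair and Sogge \cite[Theorem 1.1]{BS}. The general case follows by adding to $u$ a large fixed bump function times $(\operatorname{Im}z)^{i\lambda}$. This function is bounded and satisfies the same hypotheses.

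Fix a bounded fundamental domain $\F$. We identify functions on $M$ with functions on $\F$.

\begin{lemma}\label{light}
Let $B\ge1$, and let $E\subset\F$ satisfy $|E|\le B\lambda^{-1/2}$ and
\begin{equation}\label{lightcond}
|E\cap\ell(\lambda^{-1/12})|\le\lambda^{-1/2-1/100}\quad\text{for every geodesic }\ell.
\end{equation}
If $|f|\le1_E$, then $\|\chi f\|_2\ll B\lambda^{-1/4-1/2000}$.
\end{lemma}

\begin{proof}
Extend $f$ by zero outside $\F$. On a fixed compact subset of $\hh$, the function $K_0f$ is a sum of $O(1)$ convolutions of $k_{0,0}$ with translates of $f$. Given $\ell$, split each translate into its parts inside and outside $\ell(\lambda^{-1/12})$. The inner part has $L^2$-norm at most $\lambda^{-1/4-1/200}$, and the convolution has norm $\sup_\R h_0\ll1$ on $L^2(\hh)$. By Lemma \ref{transversal}, the outer part contributes $O(\lambda^{-1/8}\|f\|_2)$ to the $L^2$-norm on $\ell(\lambda^{-1/2})$.

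Thus $u=B^{-1/2}\lambda^{1/4}K_0f$ has $\|u\|_{KN}\ll\lambda^{-1/200}$. It satisfies the hypotheses of \eqref{KN}, because $H$ decays rapidly. Hence
\[\|\chi f\|_2^2\le\|K_0f\|_5|E|^{4/5}\ll B^{13/10}\lambda^{-\frac14+\frac3{20}-\frac1{1000}-\frac25}\le B^2\lambda^{-\frac12-\frac1{1000}}.\qedhere\]
\end{proof}

\section{Counting and Bounds}
Throughout this section $Q=ne^{|t|}$. For $z,z'\in\F$, the kernel of $T(n)K_{t,r}$ is
\begin{equation}\label{ptf}
\frac1{2\sqrt n}\sum_{\gamma\in\RR}k_{t,r}(d(\gamma z,z')),\qquad\RR=\{\gamma\in R(n):d(\gamma\F,\F)\le|t|+1\}.
\end{equation}
Since $\|\gamma\|^2=2n\cosh d(\gamma i,i)$, every $\gamma\in\RR$ has norm $O(Q^{1/2})$. In particular $|\RR|\ll Q^2$.

\subsection{Estimating Hecke Returns}
We count returns near a point, as in \cite{IS}, and near a geodesic, as in \cite{Ma}, by a single argument. For $g\in\SL_2(\R)$, attach to the point $z=gi$ and to the geodesic $\ell=g(i\R_+)$ the matrices
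$$X_z=g\begin{pmatrix}0&1\\-1&0\end{pmatrix}g^{-1},\qquad X_\ell=g\begin{pmatrix}1&0\\0&-1\end{pmatrix}g^{-1}.$$
The second is defined up to sign. Taking $\ell=i\R_+$, one checks that
\begin{equation}\label{trace}
|\operatorname{tr}(X_zX_\ell)|=2\sinh d(z,\ell).
\end{equation}

\begin{lemma}\label{count}
Let $X,X'$ be real matrices of trace zero and norm $O(1)$, with $\det X=\det X'=\pm1$. The number of $\gamma\in\RR$ with $\gamma X\gamma^{-1}=X'+O(Q^{-2})$ is $O(Q^\epsilon)$.
\end{lemma}

\begin{proof}
We may assume that $Q$ is large. The map $\gamma\mapsto X'\gamma X^{-1}$ is a linear involution of $M_2(\R)$ which has trace zero and preserves the quadratic form $\det$. Its fixed space $V$ is therefore a plane on which $\det$ is non-degenerate. By compactness, this holds uniformly in $X$ and $X'$.

Every $\gamma$ that we count is within $O(Q^{-3/2})$ of $V$. The exterior product of three of them is a lattice vector of norm $O(Q^{-1/2})$, so it vanishes. If they all lie on a line, there are at most two. Otherwise take two independent ones $\gamma_1,\gamma_2$. Then $\gamma_1\wedge\gamma_2$ has norm $\gg1$ and is within $O(Q^{-1})$ of $\bigwedge^2V$. So $\det$ is non-degenerate on their span as well.

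Choose a reduced basis for the points of $\OO$ in this span. We are then counting solutions $x,y\ll Q^{1/2}$ of $ax^2+bxy+cy^2=n$, where $a,b,c\ll Q$ are integers and $\mathfrak d=b^2-4ac\ne0$. If $\mathfrak d$ is a square, the form factors and the divisor bound applies. If not, $2ax+by+y\sqrt{\mathfrak d}$ is an integer of $\Q(\sqrt{\mathfrak d})$ of norm $4an\neq0$. There are $O(Q^\epsilon)$ ideals of this absolute norm. Each has $O(\log Q)$ generators whose conjugates are of size $Q^{O(1)}$.
\end{proof}

By Lemma \ref{count} with $X=X_z$ and $X'=X_{z'}$, only $O(Q^\epsilon)$ terms of \eqref{ptf} have $d(\gamma z,z')\le Q^{-2}$. There are $O(Q^2)$ other terms. For $Q\le\lambda^{1/100}$ and $\lambda^{-1}\le r\le1$, Lemma \ref{kernel} thus gives
\begin{align}
\|T(n)K_t\|_{1\to\infty}&\ll Q^{-1/2+\epsilon}\lambda,\label{sup1}\\
\|T(n)K_{t,r}\|_{1\to\infty}&\ll Q^{-1/2+\epsilon}\lambda^{1/2}(r^{-1/2}+Q^3).\label{sup2}
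\end{align}

\subsection{The Decay Estimate}
\begin{proposition}\label{decay}
For each $2<q\le\infty$ there are $\eta,c_1>0$ such that
$$\|T(n)K_t\|_{q'\to q}\ll\lambda^{2\sigma(q)}Q^{-\eta}\qquad\text{whenever }Q\le\lambda^{c_1}.$$
\end{proposition}

We begin with a restricted weak type estimate at the critical exponent.

\begin{lemma}\label{weak}
There is $c_0>0$ such that, if $Q\le\lambda^{c_0}$, $|f|\le1_E$ and $|f'|\le1_{E'}$, then
$$|\langle T(n)K_tf,f'\rangle|\ll\lambda^{1/3}Q^{-1/7}(|E||E'|)^{5/6}.$$
\end{lemma}

\begin{proof}
Put $\Omega=(|E||E'|)^{1/2}$ and $r=(\lambda^{1/2}\Omega/Q)^{2/3}$. We prove the bound $O(Q^\epsilon Z)$, where
$$Z=Q^{1/2}r\Omega=Q^{-1/2}(\lambda/r)^{1/2}\Omega^2=Q^{-1/6}\lambda^{1/3}\Omega^{5/3}.$$

\emph{Step 1: the easy ranges.} If $r\ge1$, use the $L^2$ bound from \eqref{hecke}. If $r\le\lambda^{-1}$, use \eqref{sup1}. If $\lambda^{-1}<r\le Q^{-6}$, then by \eqref{near} we may replace $K_t$ with $K_{t,r}$ at the cost $O(Q^\epsilon Z)$, and then use \eqref{sup2}. If $|E|\ge Q^6\lambda^{-1/2}$, then \eqref{factor} and \eqref{lorentz} give the bound
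$$O\big(Q|E|^{1/2}\lambda^{1/6}|E'|^{5/6}\big)=O\big(Q^{-1}\lambda^{1/3}\Omega^{5/3}\big).$$
The same holds with $E$ and $E'$ exchanged. We are left with
$$Q^{-6}<r<1,\qquad|E|,|E'|\le Q^6\lambda^{-1/2}.$$
Write $\lessapprox$ for an inequality up to a factor $O(Q^C)$ with $C$ absolute. Since $Z\ge Q^{-14}\lambda^{-1/2}$, any term $\lessapprox\lambda^{-1/2-1/2000}$ is acceptable once $c_0$ is small.

\emph{Step 2: reduction to tubes.} Let $w=\lambda^{-1/12}$. As long as \eqref{lightcond} fails for what remains of $E$, remove its intersection with an offending tube. This gives a partition $E=E_0\sqcup E_1\sqcup\dots\sqcup E_I$ in which $E_0$ satisfies \eqref{lightcond}, $E_i\subset\ell_i(w)$ for $i\ge1$, and $I\le Q^6\lambda^{1/100}$. By Cauchy--Schwarz,
\begin{equation}\label{few}
\sum_{i\ge1}|E_i|^{1/2}\lessapprox\lambda^{-1/4+1/200}.
\end{equation}
Partition $E'$ in the same way, with $E_j'\subset\ell_j'(w)$ for $j\ge1$. By \eqref{factor} and Lemma \ref{light}, discarding $E_0$ and $E_0'$ costs $\lessapprox\lambda^{-1/2-1/2000}$. Replacing $K_t$ with $K_{t,r}$ then costs $O(Q^\epsilon Z)$. It remains to bound
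\begin{equation}\label{remaining}
\frac1{2\sqrt n}\sum_{i,j\ge1}\sum_{\gamma\in\RR}\int_{E_j'}\int_{E_i}k_{t,r}(d(\gamma z,z'))f(z')\overline{f'(z)}\,dz'\,dz.
\end{equation}

\emph{Step 3: aligned tubes.} Call $(i,j,\gamma)$ \emph{aligned} if $\|\gamma X_{\ell_j'}\gamma^{-1}\pm X_{\ell_i}\|\le Q^{-2}$ for some sign. The geodesics $\ell_i,\ell_j'$ pass near $\F$, so their matrices are bounded. By Lemma \ref{count}, each pair $(i,j)$ is aligned for only $O(Q^\epsilon)$ elements $\gamma$. By Lemma \ref{kernel}, the aligned terms contribute
$$\ll Q^{-1/2+\epsilon}(\lambda/r)^{1/2}\sum_{i,j}|E_i||E_j'|\le Q^\epsilon Z.$$

\emph{Step 4: the other tubes.} Consider a triple that is not aligned, and put $\ell=\ell_i$, $\ell'=\gamma\ell_j'$ and $w'=w^{1/6}$. Applying Lemma \ref{transversal} once to $\ell$ and once to $\ell'$, we may restrict both $z'$ and $\gamma z$ to $\ell(w')\cap\ell'(w')$. The error is $\lessapprox w^{1/4}(|E_i||E_j'|)^{1/2}$.

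We claim that two such points cannot be at a distance $d\in[r/2,|t|+1]$. If they are, move them to $i$ and $ie^d$ by a bounded element of $\SL_2(\R)$. Let $\left(\begin{smallmatrix}a&b\\c&-a\end{smallmatrix}\right)$ be the matrix of either geodesic after this move. By \eqref{trace},
$$c-b\ll w',\qquad ce^d-be^{-d}\ll w'.$$
Hence $|b|,|c|\lessapprox w'$. Since $a^2+bc=1$, both matrices are within $\lessapprox w'$ of $\pm\operatorname{diag}(1,-1)$. For small $c_0$ this makes the triple aligned, which proves the claim.

On the restricted domain the kernel is therefore $O(1/r)$, by Lemma \ref{kernel}. Using \eqref{few} and $|\RR|\ll Q^2$, the terms of \eqref{remaining} that are not aligned contribute
$$\lessapprox\lambda^{-1/48}\lambda^{-1/2+1/100}+\lambda^{-1},$$
which is acceptable.
\end{proof}

\begin{proof}[Proof of Proposition \ref{decay}]
The case $q=\infty$ is \eqref{sup1}. The range $6<q<\infty$ follows from $q=6$ and $q=\infty$ by interpolation. So let $2<q\le6$ and put $\theta=\frac43(\frac12-\frac1q)$.

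Let $\|S\|_*$ be the least constant such that $|\langle Sf,f'\rangle|\le\|S\|_*(|E||E'|)^{5/6}$ whenever $|f|\le1_E$ and $|f'|\le1_{E'}$. It is comparable to the norm of $S\colon L^{6/5,1}\to L^{6,\infty}$. Suppose that $S=\chi V\chi$ with $\|V\|_{2\to2}\le\alpha$, and that $\|S\|_*\le\mu\lambda^{1/3}$. We claim that
\begin{equation}\label{interp}
\|S\|_{q'\to q}\ll\lambda^{2\sigma(q)}\alpha^{1-\theta}\mu^\theta.
\end{equation}
By \eqref{lorentz}, both $S$ and $S^*$ map $L^{6/5}$ to $L^{6,2}$ with norm $O(\alpha\lambda^{1/3})$. The inequality $\|u\|_6\ll\|u\|_{L^{6,2}}^{1/3}\|u\|_{L^{6,\infty}}^{2/3}$ shows that $S\colon L^{6/5,1}\to L^6$ has norm $O(\lambda^{1/3}\alpha^{1/3}\mu^{2/3})$. By duality, so does $S^*\colon L^{6/5}\to L^{6,\infty}$. The same inequality now gives
$$\|S\|_{6/5\to6}=\|S^*\|_{6/5\to6}\ll\lambda^{1/3}\alpha^{5/9}\mu^{4/9}.$$
Interpolation with $\|S\|_{2\to2}\ll\alpha$ proves \eqref{interp}.

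The norm of $T(n)$ is too large to use \eqref{interp} directly. Put $\eta=\theta/14$, and let $\Pi$ be the projection onto the span of the $\phi_j$ with $|\lambda_j(n)|>Q^\eta$. Write $T(n)K_t=S_1+S_2$ with $S_1=T(n)K_t\Pi$. For an integer $m\ge1$, the eigenvalues of $S_1$ are at most $Q^{-\eta(2m-1)}\lambda_j(n)^{2m}h_0(t_j)$ in absolute value. Cauchy--Schwarz therefore gives
$$\|S_1\|_*\le Q^{-\eta(2m-1)}\|T(n)^{2m}K_0\|_*.$$
By \eqref{hecke}, $T(n)^{2m}$ is a sum of at most $\tau(n)^{2m}\ll_mQ$ operators $T(n')$ with $n'\le n^{2m}$. Fix $m$ with $\eta(2m-1)\ge1+2/\theta$, and let $c_1=c_0/(2m)$. Then Lemma \ref{weak} gives
$$\|S_1\|_*\ll\lambda^{1/3}Q^{-2/\theta},\qquad\text{and hence}\qquad\|S_2\|_*\ll\lambda^{1/3}Q^{-1/7}.$$
Apply \eqref{interp} to $S_1$ with $\alpha\ll Q$, and to $S_2$ with $\alpha=Q^\eta$. The resulting bounds are $\lambda^{2\sigma(q)}Q^{-1}$ and $\lambda^{2\sigma(q)}Q^{\eta-\theta/7}=\lambda^{2\sigma(q)}Q^{-\eta}$.
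\end{proof}

\subsection{Final Bounds}
Fix $q$, and let $\eta,c_1$ be as in Proposition \ref{decay}.

\begin{lemma}\label{final}
Let $1\le L\le\frac{c_1}2\log\lambda$, and let $Y$ have length at most $\lambda^{c_1/4}$. If $\phi$ is a unit vector in the span of the $\phi_j$ with $|t_j-\lambda|\le1/L$ and $|Y(j)|\ge1$, then
$$\|\phi\|_q^2\ll\lambda^{2\sigma(q)}L^{-1}|Y^2|_\eta.$$
\end{lemma}

\begin{proof}
For real $t_j$, the operator $W=L^{-1}\int\beta(t/L)K_t\,dt$ has the eigenvalue
$$\sum_\pm H(\pm t_j-\lambda)H(L(\pm t_j-\lambda)).$$
This is non-negative, and it is at least $1$ if $|t_j-\lambda|\le1/L$. For $f\in L^2(M)$, Cauchy--Schwarz and Proposition \ref{decay} give
$$|\langle\phi,f\rangle|^2\le\langle Y^2Wf,f\rangle\ll\lambda^{2\sigma(q)}\|f\|_{q'}^2\,|Y^2|_\eta\,\frac1L\int_{-L}^Le^{-\eta|t|}dt.$$
The lemma follows by duality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
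Put $c=c_1/(4D)$, take $Y$ from Lemma \ref{amp} with $x=\lambda^c$, and take $L=\frac{c_1}2\log\lambda$. Every $\phi_j$ occurring in $\phi$ has $t_j=\lambda$ and $Y(j)=1$, so Lemma \ref{final} applies. For \eqref{fixed}, use $\Psi_\P(x)\gg_\P(\log x)^{|\P|}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(1)]
Put $y=(\log\lambda)^A$. We may assume that $\P$ is the set of primes up to $y$, and we let $\phi$ be any unit vector in a cluster with $\delta_\infty=1$ and $\delta_p=\frac1{10}$.

By \cite[Lemma 1.3]{IS}, for $\rho\le1$ there are $O(n^\epsilon(1+n\rho^{1/2}))$ elements $\gamma\in R(n)$ with $d(\gamma z,z)\le\rho$. Also $k_{0,0}(d)\ll\min(\lambda,(\lambda/d)^{1/2})$. A dyadic summation in \eqref{ptf} gives, for $n\le\lambda$,
\begin{equation}\label{ISbound}
\sum_{t_j\in\R}h_0(t_j)\lambda_j(n)|\phi_j(z)|^2\ll\lambda^\epsilon\big(\lambda n^{-1/2}+\lambda^{1/2}n^{1/2}\big).
\end{equation}

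Let $e_p=1$ if $|a_p|\ge\frac12$, and $e_p=2$ otherwise. On the cluster, $\lambda_j(p^{e_p})$ has a constant sign $s_p$ and absolute value at least $\frac25$. Put $x=\lambda^{A/(6A-2)}\le\lambda^{1/4}$ and $m=\lfloor\log x/\log y\rfloor$, and define
$$Y=\sum_{S\subset\P,\ |S|=m}\ \prod_{p\in S}s_pT(p^{e_p})=\sum_{n\in\mathcal A}\pm T(n).$$
Here $\mathcal A\subset[1,x^2]$. Since $|\P|/m\gg y^{1-1/A}$ and $m=o(\log\lambda)$, we have
$$|\mathcal A|\ge(|\P|/m)^m\gg x^{1-1/A}\lambda^{-\epsilon}.$$
On the cluster, $Y(j)\ge(2/5)^m|\mathcal A|\gg|\mathcal A|\lambda^{-\epsilon}$. Cauchy--Schwarz and the divisor bound give
$$\sum_{n,n'\in\mathcal A}\sum_{l\mid(n,n')}\frac l{\sqrt{nn'}}=\sum_l\Big(\sum_{b:\,bl\in\mathcal A}b^{-1/2}\Big)^2\ll|\mathcal A|\lambda^\epsilon.$$
Expanding $Y^2$ by \eqref{hecke} and using \eqref{ISbound}, we obtain
$$|\phi(z)|^2\ll\frac{\lambda^\epsilon}{|\mathcal A|^2}\sum_{t_j\in\R}h_0(t_j)Y(j)^2|\phi_j(z)|^2\ll\lambda^\epsilon\Big(\frac\lambda{|\mathcal A|}+\lambda^{1/2}x^2\Big)\ll\lambda^{\frac{5A-1}{6A-2}+\epsilon}.$$
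Finally $\frac{5A-1}{12A-4}=\frac5{12}+\frac1{18A-6}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(2)]
Let $\mathcal S$ be the set of primes in $(y,2y]$, and $N=|\mathcal S|\ge(\log\Lambda)^9$. Put $\rho=e^{-5/\kappa}$ and $\delta=\rho/(2C_0)$. Call a pair $(i,j)$ with $|t_i|,|t_j|\le3\Lambda$ \emph{far} if the inequality $|\lambda_i(p)-\lambda_j(p)|\le\delta$ holds for fewer than $\rho N$ primes $p\in\mathcal S$. A given far pair satisfies this inequality at all $p\in\P$ with probability at most $\rho^{\kappa\log\Lambda}=\Lambda^{-5}$. By Weyl's law there are $O(\Lambda^4)$ pairs. So, with probability $1-O(\Lambda^{-1})$, no cluster with $\delta_\infty=1$ and $\delta_p=\delta/2$ contains a far pair. Assume this.

Consider such a cluster with $\Lambda\le\lambda\le2\Lambda$, and fix a member $\phi_i$. For \emph{every} $p\in\mathcal S$, let $F_p$ be the polynomial of Lemma \ref{fejer} for $a=\lambda_i(p)$ and $\delta$. Let $G_p$ be $F_p(T(p))^2$ with its $T(1)$ term removed. Every $\phi_j$ in the cluster then satisfies
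$$\sum_{p\in\mathcal S}G_p(j)\ge\rho N-C_0\delta N=\tfrac12\rho N.$$
Put
$$Y=\Big(\frac2{\rho N}\sum_{p\in\mathcal S}G_p\Big)^m,\qquad m=\Big\lfloor\frac{c_2\log\Lambda}{\log\log\Lambda}\Big\rfloor.$$
Then $Y(j)\ge1$ on the cluster. The length of $Y$ is at most $(2y)^{2m/\delta}$, which is at most $\lambda^{c_1/4}$ if $c_2=c_2(\kappa,q)>0$ is small.

Let $C$ denote constants depending only on $\kappa$ and $q$. We have $|G_p|_\eta\le Cy^{-\eta}$. Also $|G_p^s|_\eta\le C^s$ for all $s\ge1$, because multiplication by $T(p^e)$ turns each term into at most $e+1$ terms. Expand $Y^2$ as a sum over $2m$-tuples of primes. If at least $m$ primes occur exactly once in a tuple, the corresponding product has norm at most $C^{m}y^{-\eta m}$. Any other tuple contains at most $3m/2$ distinct primes, and there are at most $N^{3m/2}(2m)^{2m}$ such tuples. Therefore
$$|Y^2|_\eta\le C^m\big(y^{-\eta m}+(2m)^{2m}N^{-m/2}\big)\le C^m\big((\log\Lambda)^{-10\eta m}+(\log\Lambda)^{-2m}\big).$$
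This is $O(\Lambda^{-2\nu})$ for some $\nu>0$. Lemma \ref{final} with $L=1$ completes the proof.
\end{proof}

\subsection{Optimality}\label{optimal}
\begin{proof}[Proof of Theorem \ref{thm3}]
Take $c'=c_1/4$. For the upper bound, apply Lemma \ref{final} with $L=1/\delta_\infty$ and $Y=\prod_{p\in\P}F_p(T(p))$, where $F_p$ is given by Lemma \ref{fejer} for $a_p$ and $\delta_p$. The length of $Y$ is at most $\prod p^{1/\delta_p}\le\Lambda^{c'}$, and $|Y^2|_\eta\le\prod_p\big(C_0\delta_p/(1-2^{-\eta})\big)$.

For the lower bound we first find a unit interval $I\subset[\Lambda,2\Lambda]$ and a function $f\ne0$ with
\begin{equation}\label{example}
\sum_{t_j\in I}|\langle f,\phi_j\rangle|^2\gg\Lambda^{2\sigma(q)}\|f\|_{q'}^2.
\end{equation}
The usual examples do this. For $q\le6$, put $\lambda_0=3\Lambda/2$ and take $f=e^{i\lambda_0s}\beta(Cs)\beta(\Lambda^{1/2}u)$ in Fermi coordinates on a small embedded disc. Then $\|(\Delta+\lambda_0^2)f\|_2\ll\Lambda\|f\|_2$, so half of the $L^2$-mass of $f$ comes from $t_j=\lambda_0+O(1)$. Also $\|f\|_2\asymp\Lambda^{\sigma(q)}\|f\|_{q'}$. For $q\ge6$, Weyl's law provides $I$ and $z$ with $\sum_{t_j\in I}|\phi_j(z)|^2\gg\Lambda$. Let $f$ be the periodized indicator function of the disc of radius $1/(10\Lambda)$ about $z$. Then $\|f\|_{q'}\ll\Lambda^{-2/q'}$, and the mean value property gives $|\langle f,\phi_j\rangle|\gg\Lambda^{-2}|\phi_j(z)|$ for $t_j\in I$.

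Normalize $\|f\|_{q'}=1$, give $j$ the weight $|\langle f,\phi_j\rangle|^2$, and take $\lambda\in I$. By Proposition \ref{decay},
$$\sum_{t_j\in I}|\langle f,\phi_j\rangle|^2\sum_{p\in\P}\lambda_j(p)^2\le\sum_{p\in\P}\langle(1+T(p^2))K_0f,f\rangle\ll|\P|\Lambda^{2\sigma(q)}.$$
So half of the weight in \eqref{example} comes from those $j$ for which the vector $(\lambda_j(p))_{p\in\P}$ lies in a ball of radius $O(|\P|^{1/2})$ about the origin. This ball meets $e^{O(|\P|)}$ unit lattice cubes. Hence these $\phi_j$ are covered by $e^{O(|\P|+1)}\prod_v\delta_v^{-1}$ clusters. Let $\phi$ be the normalized projection of $f$ onto the cluster of largest weight. Then
\[\|\phi\|_q^2\ge|\langle\phi,f\rangle|^2\ge e^{-O(|\P|+1)}\Lambda^{2\sigma(q)}\prod_v\delta_v.\qedhere\]
\end{proof}

For fixed $\P$ and widths $\delta_v\asymp1/\log\Lambda$, Theorem \ref{thm3} shows that \eqref{fixed} is the true size of the largest cluster functions, for every $q>2$. Whether exact eigenforms satisfy a better bound for fixed $\P$ remains open. A joint eigenspace of dimension $m$ contains a unit vector with $\|\phi\|_\infty^2\ge m/\operatorname{vol}(M)$. Any improvement in the order of \eqref{jana} would thus give $m=o(\lambda/(\log\lambda)^{|\P|+1})$ for the joint multiplicities, which to our knowledge is not known.

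\end{document}
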